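# Computing Multipartite Entanglement in Quantum Circuits using Matrix Product States

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entangling capability of a parameterized quantum circuit (PQC) is the parameter average of the Meyer–Wallach measure ($Q_1$) or of a higher Scott measure ($Q_m$). For nearest-neighbour circuits of $U_3$ and CZ gates, a recent transformer predicts $Q_1$ and $Q_2$ on 4–8 qubits with an RMSE near $0.04$. For large circuits with $G$ gates, the best available guarantee comes from Monte Carlo sampling, which reaches error $\varepsilon$ in time $O(G/\varepsilon^2)$. We give a deterministic algorithm that needs no training and has a proven error bound at every width and depth. For every such circuit, its cost is linear in $G$ and polynomial in $1/\varepsilon$. For regular layered circuits, including the hardware-efficient ansatz, it obtains $k$ bits of $Q_m$ in time $G^{1+o(1)}2^{O(\sqrt{k\log k})}$, which is subpolynomial in $1/\varepsilon$. The cost is also subpolynomial for random gate lists. Under the randomized exponential time hypothesis, the exponent $\sqrt k$ cannot be lowered.

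## I. Introduction

A variational quantum algorithm can only be as good as its ansatz [1]. Quantum architecture search (QAS) therefore scores many candidate circuits before optimizing any of them. One common score is the entangling capability [2], which averages a multipartite entanglement measure over the circuit parameters. The usual choices are the Meyer–Wallach measure $Q_1$ [3] and Scott's generalization $Q_m$ [4].

Estimating these averages from statevectors takes time exponential in the number of qubits, which has motivated learned surrogates. Zhang *et al.* [5] used an LSTM for $Q_1$. Tarigan *et al.* [6] introduced the graph transformer QIG-Fusion and reported RMSE values of $0.037$–$0.044$ for $Q_1$ and $Q_2$ on 4–8 qubits. A surrogate needs labelled circuits, and it gives no bound on its error for a particular candidate.

Rigorous methods exist because $Q_m$ is a second moment of the circuit. Second moments follow a Markov chain on Pauli strings [7]. Sampling this chain, or an equivalent Clifford ensemble, gives error $\varepsilon$ from $O(\varepsilon^{-2})$ samples [8–10]. One-dimensional circuits of Haar-random two-qubit gates, and of some other special gates, are exactly solvable [11,12], but those solutions do not cover CZ. For related observables of individual random circuits, weight truncation has quasi-polynomial cost in $1/\varepsilon$ [13], and window truncation in one dimension has polynomial cost [14]. Subpolynomial bond dimensions are known in a different setting, namely gapped ground states and thermal states of chains [15,16].

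The closest work is that of Braccia *et al.* [17], who evolve the averaged two-copy operator as a matrix product state (MPS). They bound its bond dimension in the deep-circuit limit and study intermediate depths numerically. We use the same kind of representation and prove guarantees at all depths. To our knowledge, no earlier algorithm for this problem is provably subpolynomial in $1/\varepsilon$. Our contributions are:

(i) a locality bound, independent of depth, which gives a deterministic linear-time algorithm for every gate list;

(ii) a bound on singular values, which lowers the cost to $G^{1+o(1)}\varepsilon^{-o(1)}$ for regular and for random circuits;

(iii) a conditional lower bound, which matches the exponent for regular circuits up to a factor $\sqrt{\log k}$.

## II. Theory

As in Ref. [6], a circuit is a list of $G$ gates on a line of $n$ qubits prepared in $|0\rangle^{\otimes n}$. It opens with a $U_3$ rotation on every qubit. It continues with rotations and nearest-neighbour CZ gates in any order. The rotations are independent, and we treat both standard distributions: uniform Euler angles and the Haar measure. The target is

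$$
Q_m=\frac{2^m}{2^m-1}\Bigg(1-\binom nm^{-1}\sum_{|S|=m}p_S\Bigg),\qquad p_S=\mathbb E\,\operatorname{tr}\rho_S^2 .
\tag{1}
$$

The order $m$ is fixed, and constants may depend on it. We write $\varepsilon=2^{-k}\le 1/2$ and $L=\log_2(G/\varepsilon)$.

**Encoding.** On two copies of a qubit, consider the operators

$$
e_0=\sum_a|aa\rangle\langle aa|,\qquad e_1=\sum_a|a\bar a\rangle\langle a\bar a|,\qquad e_2=\sum_a|a\bar a\rangle\langle \bar aa| ,
$$

where $\bar a=1-a$. We regard them as an orthonormal basis of $\mathbb R^3$. The identity is $\mathbf i=e_0+e_1$, and the swap is $\mathbf f=e_0+e_2$.

An averaged rotation fixes $\mathbf i$ and $\mathbf f$. The Haar average annihilates the orthogonal direction $XX+YY-2ZZ$. Uniform angles send $ZZ$ to $\frac12ZZ+\frac14(XX+YY)$, and so multiply that direction by $1/4$. A rotation therefore acts as

$$
1-\mu|u\rangle\langle u|,\qquad u=(-1,1,1)/\sqrt3,
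$$

with $\mu=1$ for the Haar measure and $\mu=3/4$ for uniform angles. A CZ acts as the diagonal matrix $\Gamma$ that equals $-1$ on $e_1\otimes e_2$ and $e_2\otimes e_1$, and $+1$ elsewhere.

Since $\langle00|e_a|00\rangle=\delta_{a0}$, the swap trick gives

$$
p_S=\big\langle e_0^{\otimes n}\big|\,M\,\big|\,\mathbf f^{\otimes S}\otimes\mathbf i^{\otimes S^c}\big\rangle .
\tag{2}
$$

Here $M$ applies the gate matrices from the last gate to the first. From now on, time refers to this reversed order. Every factor of $M$ is a contraction. As a check, two rotated qubits followed by one CZ give $Q_1=4\mu^2/9$.

Let $N_\ell(S)$ be the set of sites within distance $\ell$ of $S$.

**Lemma 1 (locality).** *There are constants $C,c>0$ such that, for every circuit and every $|S|=m$, deleting all gates not contained in $N_{\ell+1}(S)$ changes $p_S$ by at most $Ce^{-c\ell}$.*

*Proof.* We use the Pauli chain [7]. The swap on $S$ is $2^{-m}\sum_P P\otimes P$, summed over strings supported in $S$. A CZ permutes the strings. With probability $\mu$, a rotation replaces a non-identity letter by a uniform one of $X,Y,Z$, and otherwise it does nothing. All these steps are doubly stochastic.

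Start with weight one on each string supported in $S$. Let $g_t$ be the weights after $t$ steps, and let $g$ be the weights just before the opening layer is reached. Then

$$
p_S=2^{-m}\sum_P g(P)f(P),\qquad 0\le f(P)\le2^{-|P|}.
$$

Here $f(P)$ is the probability that the opening layer turns $P$ into a string of $I$'s and $Z$'s, and $|P|$ counts non-identity letters.

Fix a site $y$ at distance $\ell+1$ from $S$. We claim that trajectories that ever place a non-identity letter at $y$ contribute at most $2(3/4)^\ell$ to each $g(P)$.

On the sites up to $y$, define three families of sets, and identify each set with its indicator function:

- $A_x$ consists of the strings that are the identity to the right of $x$.
- $B_x$ is the image of $A_x$ under the CZ on $(x,x+1)$.
- $C_x$ consists of the strings of $A_x$ with $P_x\in\{I,Z\}$.

The CZ on $(x,x+1)$ exchanges $A_x$ and $B_x$. A rotation that randomizes its letter acts by

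$$
\begin{aligned}
\text{at }x:&\quad C_x\mapsto \tfrac23A_{x-1}+\tfrac13A_x,\\
\text{at }x+1:&\quad B_x\mapsto\text{at most }\tfrac13A_{x+1}+\tfrac23C_x,\\
\text{at }x:&\quad B_x\mapsto\text{at most }\tfrac13A_{x-1}+\tfrac23C_{x+1}.
\end{aligned}
\tag{3}
$$

To check the last two lines, note that $B_x$ has the letters $II,ZI,XZ,YZ$ on $(x,x+1)$. Randomizing $x+1$ leaves weight $1$ on $II$ and $ZI$. It puts weight $1/3$ on each pair whose first letter is $X$ or $Y$ and whose second is not $I$. Randomizing $x$ leaves weight $1$ on $II$, and puts $1/3$ on $XI,YI,ZI$ and $2/3$ on $XZ,YZ,ZZ$. In every case not listed, the gate leaves the set invariant.

The right sides of (3) are convex combinations, so they define a Markov chain on these sets, which we call a front. Put

$$
V(A_x)=V(B_x)=(4/3)^x,\qquad V(C_x)=\tfrac56(4/3)^x .
$$

The three moves in (3) multiply the expected value of $V$ by $1$, $1$ and $107/108$. Hence $V$ is a supermartingale.

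Start the front at $A_{y-\ell-1}$, or at the invariant set $A_0$ if that index is negative. It first admits a non-identity letter at $y$ when it reaches $B_{y-1}$, and we stop it there. By optional stopping, this happens with probability at most $(3/4)^\ell$.

Run a mirror-image front to the right of $y$. Until one front stops, each gate moves at most one of them. Let $\beta_t\le2(3/4)^\ell$ be the probability that one has stopped by time $t$. Doubly stochastic steps preserve constants, so induction gives

$$
g_t\le \mathbb E\big[\text{product of the two front indicators};\ \text{neither stopped}\big]+\beta_t .
$$

In particular, $g_t(P)\le\beta_t$ whenever $P_y\ne I$. On every other string, the weight of trajectories that have visited $y$ is an average of such weights one step earlier. A second induction bounds it by $\beta_t$ everywhere, which proves the claim.

For $j\ge \ell$, let $g^{(j)}$ be the final weight of trajectories that leave $N_j(S)$ but stay in $N_{j+1}(S)$. There are at most $2m$ exit sites, so $g^{(j)}\le4m(3/4)^j$. Its total is at most $4^m$, and its strings lie on at most $m(2j+3)$ sites. Choose $\alpha>1$ with $(1+3\cdot2^{-\alpha})^{2m}\le7/6$. Hölder's inequality gives

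$$
\sum_P g^{(j)}f\le4^m\Big(\sum_Pg^{(j)}f^\alpha\Big)^{1/\alpha}
\le4^m\Big[4m\big(\tfrac34\big)^j\big(\tfrac76\big)^{j+2}\Big]^{1/\alpha}
=O\big((7/8)^{j/\alpha}\big).
$$

Sum this over $j\ge\ell$. The resulting bound holds for both the original and the shortened circuit. Trajectories that stay in $N_\ell(S)$ contribute equally to the two. ∎

Lemma 1 reduces the problem to windows of $O(k)$ sites. Exact contraction of a window still costs $2^{O(k)}$. To go below this cost, we show that the averaged dynamics is close to a matrix of low rank. The starting point is a spectral gap, which we obtain by the method of Ref. [18]. Define

$$
h_x=\Gamma_{x-1,x}\,|u\rangle\langle u|_x\,\Gamma_{x-1,x},\qquad H_b=\sum_{x=2}^bh_x .
$$

**Lemma 2 (gap).** *There are absolute constants $K_0\ge1$ and $\gamma>0$ such that every $H_b$ has at most $K_0$ eigenvalues below $\gamma$.*

*Proof.* We have $h_x=\sum_a|e_a\rangle\langle e_a|_{x-1}\otimes|u_a\rangle\langle u_a|_x$, where $u_a=((1,1,1)-2e_a)/\sqrt3$. Let $\phi_c=\sum_{a\ne c}e_a/\sqrt2$. The three vectors $\phi_c$ are independent and have pairwise overlap $1/2$. Moreover, $\phi_c\perp u_a$ whenever $a\neq c$.

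Let $\xi_{a,c}$ be a unit vector orthogonal to $u_a$ and supported on the two letters other than $c$. For $b\ge3$, we claim that $\ker H_b$ is spanned by the nine vectors

$$
\psi_{a,c}=e_a\otimes\xi_{a,c}\otimes\phi_c^{\otimes(b-2)} .
$$

They are independent and lie in the kernel. For $b=3$, fix the first letter $a$. On the other two sites, $h_2$ and $h_3$ each have rank three. A common vector $u_a\otimes v$ of their ranges would have $v$ parallel to all three $u_{a'}$, so the ranges meet only in zero. The kernel thus has dimension three for each $a$.

For the induction step, write a vector of $\ker H_{b+1}$ as $\sum\psi_{a,c}\otimes v_{a,c}$. The constraint $h_{b+1}$ says that, for all $a$ and $a'$,

$$
\sum_{c\ne a'}\langle u_{a'},v_{a,c}\rangle\,\xi_{a,c}\otimes\phi_c^{\otimes(b-3)}=0 .
$$

The two vectors $\xi_{a,c}$ in this sum have different supports, so both coefficients vanish. Hence $v_{a,c}\propto\phi_c$, as claimed.

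The vectors $\psi_{a,c}$ are orthonormal up to $O(2^{-b})$. The projector onto the kernel is therefore

$$
\sum_c\Xi_c\otimes|\phi_c\rangle\langle\phi_c|^{\otimes(b-2)}+O(2^{-b}),
$$

where $\Xi_c$ projects onto the span of $e_a\otimes\xi_{a,c}$ over $a$. Note that $\Xi_c$ fixes $\phi_c\otimes\phi_c$.

Cut the chain into blocks of length $\lambda$. Let $\Pi_j$ be the kernel projector of blocks $j$ and $j+1$. Multiplying the expressions above shows that $\Pi_j\Pi_{j+1}$ differs from the kernel projector of the three blocks by $O(2^{-\lambda})$. Fix $\lambda$ so that this difference is at most $1/4$.

The two-projector inequality of Ref. [18] states that

$$
\{1-\Pi,\,1-\Pi'\}\ge-\|\Pi\Pi'-\Pi\wedge\Pi'\|\,(2-\Pi-\Pi').
$$

Non-adjacent $\Pi_j$ commute, so $H'=\sum_j(1-\Pi_j)$ satisfies $H'^2\ge H'/2$. Since $\lambda$ is fixed, $H_b\ge2\gamma H'$ for some constant $\gamma>0$. Finally, $\dim\ker H'\le3^{2\lambda}$, including the leftover sites and the case $b<2\lambda$. ∎

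**Rounds.** A *round* is a set of consecutive gates, where gates on disjoint qubits may be reordered. Call an interval $J$ *$R$-good* in a round if two conditions hold:

1. The gates of the round that lie inside $J$ have depth at most $R$.
2. One rotation can be marked on each site of $J$ so that the marks on adjacent sites are separated by an odd number of CZ gates on their common bond.

Subintervals of a good interval are good. For the second condition, it is enough that the first site has a rotation and that every later site has two rotations separated by an odd number of CZ gates on its left bond. The marks can then be chosen from left to right.

For a matrix $T$ with singular values $\sigma_1\ge\sigma_2\ge\cdots$, put $Z_q(T)=\sum_j\sigma_j^q$. Let $Z_0(T)$ be its dimension, and put $K=3^{2R}K_0$.

**Lemma 3 (singular values).** *For each $R\ge1$ and $w\ge2$ there is $q=O(R^2\log w)$ with the following property. Let $T$ be the matrix of a round on $w$ sites. If the sites split into $D$ intervals, each $R$-good or a single site, then $Z_q(T)\le(2K)^D$.*

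*Proof.* For an interval $J$, let $T_J$ be the product of those gates that lie in $J$ together with all their causal predecessors in the round. If $J$ is split into intervals $J_i$, then $T_J$ is a contraction times $\bigotimes_iT_{J_i}$. Hence

$$
Z_q(T_J)\le\prod_iZ_q(T_{J_i}).
\tag{4}
$$

We first show that, for good $J$, at most $K$ singular values of $T_J$ exceed

$$
\theta=\big(1+\gamma/(25R)\big)^{-1/2}.
$$

This is trivial if $|J|\le2R$. Otherwise, remove $R$ sites from each end of $J$ to obtain $J^\circ$. All marks on $J^\circ$ belong to $T_J$. Indeed, a mark with a predecessor outside $J$ would end a chain of more than $R$ gates inside $J$.

Commute all the $\Gamma$'s to the end of $T_J$. Up to an orthogonal factor, $T_J$ becomes a product $T'$ of factors $1-\mu h^{(t)}$. Each $h^{(t)}$ is $|u\rangle\langle u|$ conjugated by $\Gamma$ on those adjacent bonds that have seen an odd number of CZ gates.

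Let $H$ be the sum of $h^{(t)}$ over the marks on $J^\circ$. By the parity condition, the $\Gamma$ on each internal bond occurs in exactly one of its two marks. Conjugating by suitable $\Gamma$'s therefore turns $H$ into $H_{|J^\circ|+1}\otimes1$. By Lemma 2, $H$ has at most $K$ eigenvalues below $\gamma$.

We now adapt the proof of the detectability lemma [19]. Let $v_t$ be a vector $v$ after $t$ factors of $T'$, and put $\Delta_t=\|v_t-v_{t-1}\|=\mu\|h^{(t)}v_{t-1}\|$. Then

$$
\sum_t\Delta_t^2\le\|v\|^2-\|T'v\|^2 .
$$

A mark $h$ at step $t$ satisfies $\|hv_t\|\le\Delta_t$, because $1-\mu\le\mu$. A later factor centred more than two sites away commutes with $h$ and cannot increase this norm. Any other factor, at step $t'$, increases it by at most $\Delta_{t'}$. Each mark involves at most $5R$ such steps, and each step concerns at most five marks. By Cauchy–Schwarz,

$$
\langle T'v,HT'v\rangle\le25R\,\big(\|v\|^2-\|T'v\|^2\big).
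$$

If $\|T'v\|>\theta\|v\|$, then $T'v$ has Rayleigh quotient below $\gamma$. The min–max principle gives the claimed count.

Choose $q_0=O(R^2)$ with $\theta^{q_0}\le1/(4K)$. We show by induction that $Z_{jq_0}(T_J)\le2K$ whenever $J$ is good and $|J|\le2^j$. For a single site the sum is at most $3$. For the step, split $J$ into halves and use (4):

$$
Z_{(j+1)q_0}(T_J)\le K+\theta^{q_0}Z_{jq_0}(T_J)\le K+\frac{(2K)^2}{4K}=2K .
$$

Take $q=q_0\lceil\log_2w\rceil$ and apply (4) once more. ∎

Call a product of $s$ consecutive rounds a *slab*.

**Lemma 4 (compression).** *Let $\mathcal T$ be a slab on $w$ sites with at most $\kappa$ CZ gates on each bond. Suppose its rounds split as in Lemma 3 into $D$ intervals in total. For $0<\delta<1$, put*

$$
\chi=3^\kappa\left\lceil(2K)^{D/s}\,\delta^{-q/s}\right\rceil .
\tag{5}
$$

*Then, for every vector $v$, the vector $\mathcal Tv$ is within $2\cdot3^w\delta\|v\|$ of an MPS of bond dimension $\chi$.*

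*Proof.* Let $T_1,\dots,T_s$ be the rounds. Horn's inequality for singular values [20] and Hölder's inequality give

$$
Z_{q/s}(\mathcal T)\le\sum_j\prod_{i=1}^s\sigma_j(T_i)^{q/s}\le\prod_{i=1}^sZ_q(T_i)^{1/s}\le(2K)^{D/s}.
$$

With $r=\chi/3^\kappa$, it follows that $\sigma_{r+1}(\mathcal T)\le\delta$. So some matrix $\mathcal T'$ of rank at most $r$ satisfies $\|\mathcal T-\mathcal T'\|\le\delta$.

Following Ref. [21], choose a basis $Y$ of maximal volume among the columns of $\mathcal T'$. By Cramer's rule, $\mathcal T'=\mathcal T'_Y\Omega$, where the entries of $\Omega$ have modulus at most one. Thus $\|\Omega\|\le3^w$, and the same columns of $\mathcal T$ satisfy

$$
\|\mathcal T-\mathcal T_Y\Omega\|\le\delta+3^w\delta .
$$

Each column of $\mathcal T$ is the image of a product vector. Since $\Gamma$ has operator Schmidt rank at most three, each column has Schmidt rank at most $3^\kappa$ at every bond. The vector $\mathcal T_Y\Omega v$ combines at most $r$ columns. ∎

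**Algorithm.** Choose $\ell=O(k)$ so that the error in Lemma 1 is at most $\varepsilon/4$. The set $N_{\ell+1}(S)$ is a union of at most $m$ intervals, called *windows*, each with $w\le m(2\ell+3)$ sites. The shortened purity is the product of the purities of the windows.

Only $O(n\ell^{m-1})$ windows occur, counted together with their part of $S$. Evaluate each to accuracy $\varepsilon/(4m)$ and clip the result to $[0,1]$. The sum over $S$ in (1) then follows from a left-to-right recursion on the number of chosen sites and the position of the last one. With prefix sums, this takes $O(n\ell^{m-1})$ operations. The final error is at most $\varepsilon$.

To evaluate a window, store the vector in (2) as an MPS. Apply one slab exactly, compress to bond dimension $\chi$ by a sweep of singular value decompositions, and repeat. If a vector is within $\eta$ of an MPS of bond dimension $\chi$, this sweep changes it by at most $\sqrt w\,\eta$ and does not increase its norm [22].

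Lemma 4 holds for every input, including one that has already been truncated. The gates are contractions, so the truncation errors simply add. The initial norm is $2^{w/2}$ and there are at most $G$ slabs, so the total error is at most

$$
2G\sqrt w\;3^w\,2^{w/2}\,\delta .
$$

It therefore suffices to take $\log(1/\delta)=O(L)$.

Running times below count arithmetic operations, with each matrix decomposition charged polynomially in its size. Rounding to $\operatorname{poly}(L)$ digits adds only polynomial factors in $L$ and $\chi$.

## III. Result & Discussion

For the circuits of Ref. [6], Eq. (2) already removes the prediction error. Each purity is obtained exactly from at most 49 local updates of a vector with at most $3^8=6561$ entries. This much follows from standard moment calculus. The theorems below concern arbitrary sizes.

**Theorem 1 (all circuits).** *For every circuit, $Q_m$ can be computed deterministically to error $\varepsilon$ in time $G\,\varepsilon^{-O(1)}$.*

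*Proof.* Evaluate each window exactly, at cost $O(3^w)=\varepsilon^{-O(1)}$ per gate. Each gate belongs to $O(\ell^m)$ windows. ∎

Call a circuit *$R$-regular* if it is given as a sequence of rounds of depth at most $R$, and the whole chain is $R$-good in every round except possibly the first and the last. The rounds may all differ, and their number is arbitrary. The hardware-efficient ansatz, which alternates rotations on all qubits with CZ gates on all bonds, is 6-regular. The CZ brickwork with a rotation layer between consecutive CZ layers is 8-regular.

**Theorem 2 (regular circuits).** *For every $R$-regular circuit, $Q_m$ can be computed deterministically to error $\varepsilon$ in time*

$$
G\,\exp\!\Big(O\big(R^{3/2}\sqrt{L\log L}\big)\Big).
$$

*For constant $R$, this is at most $G^{1+o(1)}\,2^{O(\sqrt{k\log k})}$.*

*Proof.* Every window is good in each interior round. A slab of $s$ interior rounds therefore has $D=s$ and $\kappa\le Rs$. Equation (5) gives

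$$
\log\chi=O(Rs+Lq/s),\qquad q=O(R^2\log L).
$$

Choose $s=\lceil\sqrt{Lq/R}\,\rceil$. Then $\log\chi=O(R^{3/2}\sqrt{L\log L})$.

The first round and the at most $s$ leftover rounds at the other end are applied without compression. There are at most $G/n+2$ rounds, and each costs $\operatorname{poly}(w,\chi)$ per window. ∎

For constant $R$, polynomial time thus yields $\Omega(\log^2G/\log\log G)$ bits of $Q_m$. The sampling bound yields $O(\log G)$ bits.

The circuits of Ref. [6] are generated gate by gate and need not have a layer structure. We model this by drawing the gates after the opening layer independently. Each of the $2n-1$ possible placements has probability between $a/n$ and $b/n$, for fixed constants $a,b>0$.

**Theorem 3 (random gate lists).** *With probability at least $1-1/G$ over the list, the algorithm computes $Q_m$ to error $\varepsilon$ in time*

$$
G\,(G/\varepsilon)^{O(1/\log L)}=G^{1+o(1)}\varepsilon^{-o(1)}.
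$$

*Proof.* We may assume that $L$ is large. Put $\tau=\lceil C_1\log L\rceil$, $R=C_2\tau$ and $s=\lceil\sqrt L\,\rceil$. Cut the list into slabs of $s\tau n$ gates, and apply the last incomplete slab without compression.

A full slab is distributed as the output of independent Poisson clocks, with rates in $[a,b]$, run for time $s\tau$ and conditioned on the total count being its mean. This conditioning event has probability $\Omega(G^{-1/2})$. It therefore suffices to bound failure probabilities in the Poisson model. For the analysis only, divide the time into $s$ rounds of duration $\tau$.

Call a site *bad* in a round if either of two events occurs:

- It lacks two rotations separated by an odd number of CZ gates on its left bond. For site 1, we only require a rotation. This event has probability $e^{-\Omega(\tau)}$, because each unit of time supplies the required pattern with probability bounded below.
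- A causal chain of $R+1$ gates starts on it. This event has probability at most $(5b\tau)^{R+1}/(R+1)!$.

For suitable $C_1$ and $C_2$, a site is bad with probability at most $L^{-2}$. Every interval without bad sites is $R$-good.

A window has $sw=O(L^{3/2})$ site–round pairs in a slab. Grouping sites by their residue modulo $2R+5$ splits these pairs into classes of independent events. Each class has mean bad count at most one, so it has $j$ or more bad pairs with probability at most $1/j!$. Except with probability $G^{-6}$, there are thus $O(RL)$ bad pairs, and $D=O(s+RL)$.

The number of CZ gates on a bond in a slab has mean $O(\sqrt L\log L)$. A Chernoff bound gives $\kappa=O(L/\log L)$ except with probability $G^{-6}$. The same bound applies to the incomplete slab.

Take a union bound over all windows, bonds and slabs. Equation (5) then gives

$$
\log\chi=O\big(L/\log L+\sqrt L\,\log^3L\big)=O(L/\log L).\qquad\blacksquare
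$$

We next show that the square root in Theorem 2 is necessary. The randomized exponential time hypothesis (rETH) states that, for some $c>0$, no bounded-error algorithm solves 3-SAT on $\nu$ variables in time $2^{c\nu}$.

**Theorem 4 (lower bound).** *Assume rETH and Haar-distributed rotations. No algorithm, deterministic or randomized, computes $Q_1$ of 34-regular circuits to error $2^{-k}$ in time $\operatorname{poly}(G)\,2^{o(\sqrt k)}$.*

*Proof.* By the sparsification and isolation lemmas [23,24], rETH excludes time $2^{o(\nu)}$ for 3-CNF formulas of size $\nu$ that are promised to have at most one solution. Replace each variable by one copy per occurrence, and join the copies by a cycle of implications. This preserves the number of solutions and bounds the number of occurrences. We will compute the number of solutions modulo 41.

Let $W$ be the matrix of a CZ with rotations on both qubits before and after it. A Haar rotation sends $e_1$ to $(2\mathbf i-\mathbf f)/3$ and $e_2$ to $(2\mathbf f-\mathbf i)/3$. So $W$ fixes $\mathbf{ii}$ and $\mathbf{ff}$, and

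$$
W\,\mathbf{fi}=\tfrac49(\mathbf{ii}+\mathbf{ff})+\tfrac19\,\mathbf{fi}-\tfrac29\,\mathbf{if},
$$

with the mirror-image rule for $\mathbf{if}$. It has eigenvalue $1/3$ on $\mathbf{if}-\mathbf{fi}$ and eigenvalue $-1/9$ on $\mathbf{if}+\mathbf{fi}-\frac45(\mathbf{ii}+\mathbf{ff})$. Since $3^4\equiv-1\pmod{41}$,

$$
W^4\equiv\mathrm{SWAP},\qquad W^8\equiv1\pmod{41}.
\tag{6}
$$

We now work over $\mathbb F_{41}$ and ignore known nonzero overall factors. In the expression (2) for $p_{\{1\}}$, wire 1 starts as $\mathbf f$, and all other wires are ancillas $\mathbf i$. To *drop* a wire is to apply only swaps and identities to it afterwards. The final functional then sends both $\mathbf i$ and $\mathbf f$ to $1$. Four gadgets of constant size are available.

*(a) Shears.* Apply $W$ to a wire and an ancilla, and drop one output. In the basis $(\mathbf i,\mathbf f)$, the two choices give

$$
\begin{pmatrix}1&2/9\\0&5/9\end{pmatrix},\qquad\begin{pmatrix}1&5/9\\0&2/9\end{pmatrix}.
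$$

These matrices have finite order and do not commute modulo 41. Their commutator is a nontrivial shear, and its powers give every map $\mathbf i\mapsto\mathbf i$, $\mathbf f\mapsto\mathbf f+\beta\mathbf i$.

*(b) Copying.* Direct expansion gives

$$
W\big[(\mathbf f-\tfrac12\mathbf i)\otimes\mathbf i\big]=\tfrac49(\mathbf f-\tfrac12\mathbf i)\otimes(\mathbf f+\tfrac14\mathbf i).
$$

Together with shears, this implements $\mathbf i\mapsto\mathbf{ii}$ and $\mathbf f\mapsto\frac49\mathbf{ff}$. In particular, it supplies any number of ancillas $\mathbf f$.

*(c) One-wire maps.* Ancillas $\mathbf f$ give the opposite shears, and hence all of $SL_2(\mathbb F_{41})$. Up to a scalar, we obtain every invertible matrix whose determinant is a square. This includes $\operatorname{diag}(1,9/4)$, which makes the copying exact.

*(d) Constraints.* Applying $W$ and dropping both outputs gives the bilinear form $\left(\begin{smallmatrix}1&7/9\\7/9&1\end{smallmatrix}\right)$. Its determinant $32/81$ is a square, since $32\equiv14^2$. By (c), every form with nonzero square determinant is available. Since $-1\equiv9^2$, this includes every form with three entries $1$ and one entry $0$.

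Give each clause $j$ an auxiliary bit $z_j$. The number of solutions is

$$
\sum_{x,z}(-1)^{\sum_jz_j}\prod_j\ \prod_{\text{literals }l\text{ of clause }j}\big[z_j=0\text{ or }l\text{ is false}\big].
$$

Read $\mathbf i$ and $\mathbf f$ as the bits 0 and 1. Prepare $\mathbf i+\mathbf f$ for each variable and $\mathbf i-\mathbf f$ for each clause. Copy these wires once per occurrence, and apply (d) to each literal. Then $p_{\{1\}}$ is congruent to a known nonzero multiple of the number of solutions.

It remains to lay out the circuit. A chain of copying gadgets, placed from left to right, makes all the ancillas $\mathbf f$ in depth $O(\nu)$. The rest has constant depth on $O(\nu)$ wires if arbitrary pairs may interact. By (6), each of its layers can be routed on the line by odd–even transposition sorting in depth $O(\nu)$.

Fill every idle position with $W^8$. The result is a brickwork of gates $W$, $W^4$ and $W^8$, each of depth at most 17. Any two consecutive brick layers form a good round. After an opening layer is added, the circuit is 34-regular and has $O(\nu^2)$ gates.

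To extract $p_{\{1\}}$ from $Q_1$, arrange that wire 2 is dropped at the outset. Compare the circuit with the one that has an extra $W$ on qubits 1 and 2 at its physical output. Dropping wire 2 from $(W-1)(\mathbf{fi}+\mathbf{if})$ leaves $-\frac29(\mathbf i+\mathbf f)$. The extra gate therefore changes $\sum_xp_{\{x\}}$ by $-\frac29(1+p_{\{1\}})$ modulo 41.

Each of the two sums equals $n(1-Q_1/2)$ for its circuit, and is an integer multiple of $9^{-G}$. Thus $k=O(\nu^2)$ bits of $Q_1$ determine it exactly. An algorithm as in the statement would decide the formula in time $2^{o(\nu)}$. ∎

Table I compares the methods.

**Table I.** Methods for obtaining $Q_m$ on a line, with $\varepsilon=2^{-k}$.

| Method | Circuits | Error | Time |
|---|---|---|---|
| QIG-Fusion [6] | tested on 4–8 qubits | empirical RMSE $\ge0.037$ | $O(G^2)$ after training |
| Pauli or Clifford sampling [8–10] | all | $\varepsilon$, with high probability | $O(G\,4^k)$ |
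| Theorem 1 | all | $\varepsilon$, always | $G\,2^{O(k)}$ |
| Theorem 2 | regular, constant $R$ | $\varepsilon$, always | $G^{1+o(1)}2^{O(\sqrt{k\log k})}$ |
| Theorem 3 | random lists | $\varepsilon$, for almost all lists | $G^{1+o(1)}2^{o(k)}$ |
| Theorem 4 (rETH) | regular, Haar rotations | $\varepsilon$ | not $\operatorname{poly}(G)\,2^{o(\sqrt k)}$ |

These comparisons are asymptotic. The constants in Lemmas 1–3 are not optimized, and we report no timings. At moderate precision, sampling may well be faster. The worst-case value of $\chi$ need not be used in practice, however. For any circuit and any bond dimension, the sum of the norms discarded during compression is a rigorous error bound for the window.

## IV. Conclusion

The entangling capability of nearest-neighbour $U_3$ and CZ circuits can be computed deterministically, with guaranteed error, at any width and depth. For regular circuits with constant $R$, the cost of $k$ bits is $G^{1+o(1)}2^{O(\sqrt{k\log k})}$. Under rETH, this exponent is optimal up to a factor $\sqrt{\log k}$ for Haar rotations. Random gate lists also admit a cost subpolynomial in $1/\varepsilon$. For QAS, these bounds allow two candidates to be ranked with certainty whenever their scores differ by more than $2\varepsilon$.

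Three questions remain open. For deep circuits with an adversarially irregular gate order, we prove only the polynomial bound of Theorem 1. Our lower bound uses Haar rotations, although the algorithms cover uniform angles as well. Finally, the front argument and the MPS compression both use the linear geometry, so denser connectivities will need further ideas.

## Data Availability Statement

This work is theoretical. No data were generated and no simulations were run.
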